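# Matrix Completion from Entries Selected by Their Values

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the completion of an $n\times n$ matrix of rank $r$ when each entry is revealed with a probability $\pi$ that depends on its own value. The function $\pi$ is unknown. It may be discontinuous and may vanish on most of the real line, as when only the positive or the largest entries are recorded.

For matrices with Gaussian factors and $r\gtrsim\log^8 n$, we determine the exact recovery threshold of nuclear norm minimization for every $\pi$, up to logarithmic factors. Let $q$ be the fraction of revealed entries times the variance of the revealed values. Recovery succeeds when $nq\gtrsim r\log^9 n$ and fails when $nq\ll r$. In particular, the $r\,\mathrm{polylog}(n)$ largest entries of each row suffice, whereas entries from a window around zero must number about $n^{5/3}r^{1/3}$.

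For ReLU sampling, which reveals the nonnegative entries, we prove exact recovery at every rank between a numerical constant and $n/\mathrm{polylog}(n)$. The previous guarantee for this rule gave uniqueness and local convexity for $r\le\frac12\log n$, without a provably successful algorithm.

## 1 Introduction

We consider recovering a low-rank matrix $M\in\mathbb R^{n\times n}$ from its entries on a set $\Omega$ that depends on $M$. Given $M$, the entries are revealed independently, with
$$\mathbb P\big((i,j)\in\Omega\mid M\big)=\pi(M_{ij}).\tag{1}$$
The *sampling rule* $\pi:\mathbb R\to[0,1]$ is an arbitrary measurable function. The estimator is the usual convex program
$$\underset{X}{\text{minimize}}\ \ \|X\|_*\qquad\text{subject to}\quad X_{ij}=M_{ij},\quad (i,j)\in\Omega,\tag{2}$$
which uses neither $\pi$ nor the rank.

This program is well understood when $\Omega$ is independent of $M$. The standard proofs fix $M$ and draw their randomness from $\Omega$. If $\pi$ is an indicator function, however, no randomness remains once $M$ is fixed. Inverse probability weighting is also unavailable, because $\pi$ may vanish. Naik, Trivedi, Tarzanagh and Balzano [14] found experimentally that convex methods deteriorate under some natural rules, and left the explanation open.

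Our contribution is to identify the property of $\pi$ that decides whether (2) succeeds. We use the Gaussian factor model of [14],
$$M=\frac1{\sqrt r}\,G_1G_2^\top,\qquad G_1,G_2\in\mathbb R^{n\times r}\text{ with independent }\mathcal N(0,1)\text{ entries}.\tag{3}$$
Define the *effective sampling rate*
$$q(\pi)=\min_{t\in\mathbb R}\ \mathbb E\big[\pi(G)(G-t)^2\big],\qquad G\sim\mathcal N(0,1).\tag{4}$$
This is the probability that a standard normal value is revealed, multiplied by its variance given that it is revealed. For uniform sampling it is the ordinary sampling rate.

Theorem 4.1 shows that the threshold for (2) is $nq(\pi)\approx r$, up to logarithmic factors. Below the threshold, a perturbed constant matrix fits the data and has smaller nuclear norm than $M$. Above it, we construct a dual certificate by an iteration that consumes fresh rows and columns in place of fresh samples. Theorem 4.2 treats ReLU sampling down to constant rank.

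## 2 Application: Truncated and ranked observations

**ReLU sampling.** The rule $\pi(z)=\mathbf 1\{z\ge0\}$ describes the recovery of $M$ from $\max(M,0)$. It arises with saturating sensors and in nonlinear matrix decomposition [12, 14, 16]. Here $q\approx0.18$, so Theorem 4.1 allows nearly linear rank.

**Largest entries.** A ranking system may report only its highest scores. If $\pi(z)=\mathbf 1\{z\ge t\}$ reveals a fraction $p\le1/2$ of the entries, then $q\gtrsim p/\log(1/p)$. This strongly biased sample is thus almost as useful as a uniform sample of the same size.

**Central entries.** An instrument may respond only within a calibrated range. If $\pi(z)=\mathbf 1\{|z|\le t\}$ reveals a fraction $p\le1/2$, then $q\asymp p^3$. The threshold for (2) becomes $p\approx(r/n)^{1/3}$, or about $n^{5/3}r^{1/3}$ entries.

With half of the entries revealed, uniform, ReLU and central sampling have $q\approx0.5$, $0.18$ and $0.07$. Our bounds do not resolve constant factors, but this ordering agrees with the performance of convex methods reported in [14].

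## 3 Related Work

Exact completion under uniform sampling was established by Candès and Recht [5] and sharpened by Candès and Tao [6] and Gross [7]. Recent work attains the optimal order of samples for incoherent matrices [8, 19]. These results require the mask to be independent of the matrix. Bhojanapalli and Jain [4] allow deterministic masks, assuming a large spectral gap and order $nr^2$ entries.

Bhattacharya and Chatterjee [3] studied the model (1) for deterministic matrices of bounded rank. They proved mean-square consistency of a nuclear norm estimator for a fixed rule that is almost everywhere positive and continuous. Positivity excludes all the examples of Section 2. Agarwal, Dahleh, Shah and Shen [1] dispense with positivity, but need a suitable fully observed submatrix for each missing entry. Teshima, Xu, Sato and Sugiyama [17] prove exact recovery from clipped entries under deterministic conditions. One of these requires every matrix in the tangent space to keep more than half of its energy on the unclipped entries.

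The closest result is due to Liu, Wang, Huang, Qu and Balzano [12]. For positive semidefinite matrices under ReLU sampling, they show that the rank-$r$ completion is unique and that the factored objective is locally strongly convex modulo rotations. They verify their assumptions for Gaussian factors when $r\le\frac12\log n$. Their initialization is supported by experiments, and they ask for a theory that matches the observed performance. Corollary 4.3 gives exact recovery in their Gaussian model by convex programming, up to nearly linear rank.

Our proof uses the optimality criterion of [5] and adapts the golfing scheme of [7]. The probabilistic estimates come from repeated use of Rudelson's argument [15]. Noncommutative moment inequalities have been used in a similar way for kernel matrices in [9, 13]. Discarding heavy rows and columns is a known device in completion algorithms [10, 11]. We use a fractional version of it inside the certificate.

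## 4 Main Results

Throughout, $C$ and $c$ are positive numerical constants that may change from line to line. The symbol $\|\cdot\|$ denotes the Euclidean or operator norm.

### 4.1 Sample complexity for an arbitrary rule

**Theorem 4.1.** *Let $M$ and $\Omega$ follow (3) and (1), where $\pi$ may depend on $n$ and $r$. Suppose that $C\log^8n\le r\le n/4$.*

1. *If $nq(\pi)\ge Cr\log^9n$, then $M$ is the unique solution of (2) with probability at least $1-n^{-10}$.*
2. *The probability that $M$ is a solution of (2) is at most $Cnq(\pi)/r+n^{-10}$.*

Some lower bound on the rank is necessary in a statement about all rules. For bounded $r$ and $\pi(z)=\mathbf 1\{z\ge1\}$, the shortest row of $G_1$ typically produces no revealed entry.

### 4.2 ReLU sampling and largest entries

The ReLU rule does not depend on the lengths of the rows of the factors, and this permits much smaller ranks.

**Theorem 4.2.** *Let $M$ follow (3) and let $\Omega=\{(i,j):M_{ij}\ge0\}$. If $C\le r\le n/(C\log^9n)$, then $M$ is the unique solution of (2) with probability at least $1-n^{-10}$.*

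**Corollary 4.3.** *Each of the following holds with probability at least $1-3n^{-10}$.*

1. *Let $M$ follow (3) with $r\ge C\log^8n$, and let $Cr\log^{10}n\le k\le n$. Then (2) recovers $M$ from the $k$ largest entries of each row.*
2. *Let $S=FF^\top$, where $F\in\mathbb R^{3n\times r}$ is standard Gaussian and $r$ is as in Theorem 4.2. Then $S$ is recovered from its nonnegative entries by solving three instances of (2), followed by linear algebra.*

## 5 Proof of Main Results

Both recovery guarantees follow from one theorem, in which the lengths of the rows of the factors are fixed and every entry has its own rule.

### 5.1 A general recovery theorem

Let $x_1,\dots,x_n,y_1,\dots,y_n$ be uniform on the sphere of radius $\sqrt r$ in $\mathbb R^r$, and let $\xi_{ij}$ be uniform on $[0,1]$, all independent. Fix unit vectors $a,b\in\mathbb R^n$ with positive entries satisfying $a_i^2,b_j^2\le1/N$. Let $U$ and $V$ have rows $a_ix_i^\top$ and $b_jy_j^\top$, and put
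$$M=UV^\top,\qquad g_{ij}=\langle x_i,y_j\rangle/\sqrt r,\qquad \Omega=\{(i,j):\xi_{ij}<\pi_{ij}(g_{ij})\}.$$

**Theorem 5.1.** *Suppose that $\min_t\mathbb E[\pi_{ij}(g_{ij})(g_{ij}-t)^2]\ge q>0$ for all $i,j$, and that one of the following holds:*

- *(A) $r\ge C\log^8n$ and $Nq\ge Cr\log^9n$;*
- *(B) $r\ge C\log^2(2/q)$ and $Nq^2\ge Cr^2\log^4n$.*

*Then $M$ is the unique solution of (2) with probability at least $1-n^{-11}$.*

Since $N\le n$ and $q\le \mathbb Eg_{ij}^2=1$, either hypothesis forces $n$ to be large and $q\ge1/n$. Set
$$R^2=C_0\log(2/q),\qquad \tau=C_1\log n,\qquad \eta_0=\tau^{3/2}\sqrt{\frac r{Nq}},\qquad \eta=\frac{R^2}{\sqrt r}+\eta_0.$$
We choose $C_0$ first, then $C_1$, and then the constant in the theorem. In particular $R^2\le\tau$. With $c$ as small as we need,
$$\text{(A)}\ \Rightarrow\ \eta\le\frac c{\log^3n},\qquad\qquad \text{(B)}\ \Rightarrow\ \eta\le c\ \text{ and }\ \eta_0\sqrt r\le c\sqrt{q/\tau}.\tag{5}$$

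An event is called *likely* if it fails with probability at most $n^{c_0}e^{-\tau/2}$, for a numerical $c_0$ that does not depend on $C_1$. We intersect polynomially many likely events, again with an exponent independent of $C_1$. A large $C_1$ then gives the probability stated in the theorem.

**Surrogates supported on $\Omega$.** Fix $(i,j)$ and drop the indices. Define the measure
$$\nu(B)=\mathbb E\big[\pi(g)\mathbf 1\{g\in B,\ |g|\le R\}\big].$$
Let $p$ be its mass, $t=p^{-1}\int z\,d\nu$ and $v=\int(z-t)^2d\nu$. Appendix A shows that $p,v>0$. Put
$$h_1(z)=\frac{z-t}v,\qquad h_0(z)=\frac1p-t\,h_1(z),\qquad w_k=\mathbf 1\{(i,j)\in\Omega,\ |g|\le R\}\,h_k(g).$$
These weights satisfy
$$\mathbb Ew_0=\mathbb E[w_1g]=1,\qquad \mathbb E[w_0g]=\mathbb Ew_1=0.\tag{6}$$
Write $\hat x=x/\sqrt r$ and $y=y^\perp+g\hat x$. The vector $w_0y^\perp+w_1\hat x$ vanishes off $\Omega$ and serves as a surrogate for $y$. Its error is
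$$d=d_{ij}=(w_0-1)y^\perp+(w_1-g)\hat x.$$

**Lemma 5.2.** *Let $w=1+|w_0|+|w_1|$.*

*(a) We have $w\le CR^2/q$, $\ \mathbb Ew^2\le CR^2/q$ and $\|d\|\le2\sqrt r\,w$. Moreover,*
$$\|\mathbb E[dd^\top\mid x]\|\le CR^2/q,\qquad \|\mathbb E[w^2yy^\top\mid x]\|=\|\mathbb E[w^2xx^\top\mid y]\|\le CR^4/q.$$

*(b) The matrix $\mathbb E[yd^\top\mid x]$ annihilates $x$ and has norm at most $CR^2/r$.*

*(c) Every square-integrable scalar function $f$ satisfies $\|\mathbb E[f(y)d\mid x]\|_{L^2}\le (CR^2/r)\|f\|_{L^2}$.*

Part (c) is the reason that positivity of $\pi$ is unnecessary: the four identities (6) already make the bias small against every test function. The lemma is proved in Appendix A.

For $I,J\subset[n]$, define the masses $\alpha(I)=\sum_{i\in I}a_i^2$ and $\beta(J)=\sum_{j\in J}b_j^2$. Let $U_I$ and $V_J$ be $U$ and $V$ with all other rows set to zero. For $A\in\mathbb R^{n\times r}$ with rows $A_i$, define
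$$\mathcal D_J(A)_{ij}=b_j\langle A_i,d_{ij}\rangle\mathbf 1\{j\in J\}.$$
Then $AV_J^\top+\mathcal D_J(A)$ is supported on $\Omega$. Exchanging rows and columns defines $\mathcal D'_I(B)$, for which $U_IB^\top+\mathcal D'_I(B)$ is supported on $\Omega$. We omit the subscript when it is $[n]$.

We measure the tangential part of a matrix $\Delta$ by three seminorms:
$$|\Delta|_{\rm F}=\|\Delta V\|_{\rm F}\vee\|\Delta^\top U\|_{\rm F},\qquad |\Delta|_{\rm op}=\|\Delta V\|\vee\|\Delta^\top U\|,$$
$$|\Delta|_\infty=\max_i\frac{\|(\Delta V)_i\|}{a_i}\vee\max_j\frac{\|(\Delta^\top U)_j\|}{b_j}.$$
Note that $|\Delta|_{\rm F}\le|\Delta|_\infty$ and $|\Delta|_{\rm F}\le\sqrt r\,|\Delta|_{\rm op}$.

**Lemma 5.3.** *For fixed $I,J\subset[n]$, the following statements are likely, as are their counterparts with rows and columns exchanged.*

*(a) We have $\|U_I^\top U_I-\alpha(I)\mathrm{Id}\|\le C(\sqrt{\alpha(I)\tau r/N}+\tau r/N)$. Also, $\|U_D\|\le\sqrt{\tau\alpha(D)}+C\eta_0$ for all $D\subset[n]$ simultaneously.*

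*(b) For all $A$ simultaneously, $|\mathcal D_J(A)|_{\rm F}\le C\eta\|A\|_{\rm F}$ and $\|\mathcal D_J(A)\|_{\rm F}\le C\sqrt{\tau/q}\,\|A\|_{\rm F}$.*

*(c) If $A$ is a given function of the variables other than $(y_j,\xi_{1j},\dots,\xi_{nj})_{j\in J}$, then*
$$\|\mathcal D_J(A)\|\le\frac{C\eta}{\sqrt r}\max_i\frac{\|A_i\|}{a_i}.$$

*(d) We have $|\mathcal D_J(U_I)|_\infty\le C\eta_0\sqrt r$.*

The proof is in Appendix C.

Under (A), let $K=\lceil10\log n\rceil$ and $L=4K$. Partition the rows into $L$ blocks, each of mass between $1/(2L)$ and $2/L$, and do the same for the columns. This is possible because $N\ge2L$. The next lemma, proved in Appendix D, removes a residual with the help of blocks that it does not involve.

**Lemma 5.4.** *Assume (A), and fix $K$ row blocks and $K$ column blocks. Suppose that $\Delta$ vanishes on these rows and columns, and is a function of the variables $x_i,y_j,\xi_{ij}$ with $i$ and $j$ outside them. Let $\theta=|\Delta|_{\rm op}\vee(|\Delta|_\infty/\sqrt r)$. It is likely that some $Y$ supported on $\Omega$ satisfies*
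$$\|Y\|\le CL^2\theta,\qquad |\Delta-Y|_{\rm F}\le2^{-K}\theta\sqrt r.$$

### 5.2 Proof of Theorem 5.1

Let $T=\{AV^\top+UB^\top:A,B\in\mathbb R^{n\times r}\}$. Let $E$ be the polar factor of $M$, obtained by replacing its nonzero singular values with ones. By [5, Lemma 3.1], $M$ is the unique solution of (2) if:

- no nonzero element of $T$ vanishes on $\Omega$; and
- some $Y$ supported on $\Omega$ satisfies $P_TY=E$ and $\|P_{T^\perp}Y\|<1$.

**Step 1: An approximate certificate suffices.** By Lemma 5.3(a), $U^\top U$ and $V^\top V$ are within $C\eta_0$ of the identity. Hence $\|P_T\Delta\|_{\rm F}\le C|\Delta|_{\rm F}$. Also, each $Z\in T$ can be written as $AV^\top+UB^\top$, where $A$ and $B$ are linear in $Z$ and have Frobenius norm at most $C\|Z\|_{\rm F}$.

The matrix $\Psi(Z)=Z+\mathcal D(A)+\mathcal D'(B)$ is supported on $\Omega$. By Lemma 5.3(b),
$$\|P_T\Psi(Z)-Z\|_{\rm F}\le\tfrac12\|Z\|_{\rm F},\qquad \|\Psi(Z)\|_{\rm F}\le C\sqrt{\tau/q}\,\|Z\|_{\rm F}.$$
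Thus $\langle\Psi(Z),Z\rangle>0$ for nonzero $Z\in T$, which gives the first condition. For the second, it suffices to find $Y$ supported on $\Omega$ with
$$\|E-Y\|\le\tfrac12,\qquad |E-Y|_{\rm F}\le c\sqrt{q/\tau}.\tag{7}$$
Indeed, adding $\Psi\big((P_T\Psi)^{-1}P_T(E-Y)\big)$ to $Y$ makes its projection onto $T$ equal to $E$, and changes $Y$ by at most $1/4$ in norm.

**Step 2: A first approximation.** Let $X=V^\top V\,U^\top U-\mathrm{Id}$, so that $\|X\|\le C\eta_0$. We have $M(M^\top M-\mathrm{Id})^k=UX^kV^\top$, and the nonzero singular values of $M$ are close to one. Therefore
$$E=UV^\top+\sum_{k\ge1}\binom{-1/2}{k}UX^kV^\top.\tag{8}$$
The matrix $Y_0=UV^\top+\mathcal D(U)$ is supported on $\Omega$. By (8) and Lemma 5.3(c,d),
$$\|E-Y_0\|\le C\eta,\qquad |E-Y_0|_{\rm F}\le C\eta_0\sqrt r.$$
In case (B), this gives (7) by (5).

**Step 3: Case (A).** The residual $E-Y_0$ depends on all the variables. We split it into pieces, each of which leaves many blocks unused.

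Write $U^\top U-\mathrm{Id}=\sum_lH_l$, where $H_l=U_{I_l}^\top U_{I_l}-\alpha(I_l)\mathrm{Id}$ belongs to the $l$th row block $I_l$. Define $H'_l$ likewise for the columns. Lemma 5.3(a) gives
$$\|H_l\|,\ \|H'_l\|\le C\eta_0/L.\tag{9}$$
Substitute
$$X=\sum_lH_l+\sum_lH'_l+\sum_{l,l'}H'_{l'}H_l$$
into the terms $k\le K$ of (8), and expand. Each resulting product involves a set $S$ of at most $K$ row blocks and a set $S'$ of at most $K$ column blocks. Grouping the products by $(S,S')$ gives
$$E-Y_0=-\mathcal D(U)+\sum_{S,S'}UQ_{S,S'}V^\top+E_{\rm tail},$$
where $Q_{S,S'}$ depends only on the blocks in $S$ and $S'$. The binomial coefficients in (8) have modulus at most one, so (9) yields
$$\sum_{S,S'}\|Q_{S,S'}\|\le\sum_{k\ge1}(C\eta_0)^k\le C\eta_0,\qquad \|E_{\rm tail}\|\le C2^{-K}.$$

Divide the rows into two halves of $2K$ blocks each, and likewise the columns. As $I$ and $J$ range over the halves, $E-Y_0-E_{\rm tail}$ is the sum of the pieces
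$$-\mathcal D_J(U_I)\qquad\text{and}\qquad U_IQ_{S,S'}V_J^\top.$$
Each piece involves at most $3K$ row blocks and $3K$ column blocks, so Lemma 5.4 applies to it. A piece of the first kind has $\theta\le C\eta$, by Lemma 5.3(c,d). A piece of the second kind has $\theta\le C\|Q_{S,S'}\|$. There are at most $8\cdot4^L$ pieces, which is polynomial in $n$.

Let $Y$ be $Y_0$ plus the corrections of all the pieces. Then
$$\|E-Y\|\le CL^2\eta,\qquad |E-Y|_{\rm F}\le C2^{-K}\sqrt r\le n^{-5}.$$
By (5) and $q\ge1/n$, this implies (7). ∎

### 5.3 Proof of Theorem 4.1

Write the rows of $G_1$ and $G_2$ as $\lambda_ix_i$ and $\mu_jy_j$, with $\lambda_i,\mu_j>0$ and $\|x_i\|=\|y_j\|=\sqrt r$. The radii are independent of the directions, and $M_{ij}=\lambda_i\mu_jg_{ij}$. Conditionally on the radii, we are in the setting of Theorem 5.1 up to a scalar multiple of $M$, with
$$a=\lambda/\|\lambda\|,\qquad b=\mu/\|\mu\|,\qquad \pi_{ij}(g)=\pi(\lambda_i\mu_jg).$$

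With probability at least $1-n^{-20}$, all radii lie within $C\sqrt{\log n/r}$ of one. Fix such radii. We may then take $N=n/2$.

Put $R_0=10\sqrt{\log n}$. The density of $g_{ij}$ is $c_r(1-z^2/r)_+^{(r-3)/2}$, with $c_r\asymp1$. For $|z|\le R_0$, the logarithm of the conditional density of $M_{ij}$ is therefore
$$-z^2/2+O\big(1+R_0^2\sqrt{\log n/r}+R_0^4/r\big)=-z^2/2+O(1).\tag{10}$$
Moreover, $\mathbb P(|M_{ij}|>R_0)\le n^{-30}$.

Let
$$q'=\min_t\mathbb E\big[\pi(G)(G-t)^2\mathbf 1\{|G|\le R_0\}\big].$$
The minimum is attained at some $t_*\in[-R_0,R_0]$. Using $t_*$ in (4) shows that $q'\le q(\pi)\le q'+n^{-20}$.

*Part 1.* Here $q'\ge q(\pi)/2$. By (10), the hypothesis of Theorem 5.1 holds with $q=c\,q(\pi)$, and case (A) applies.

*Part 2.* Let $Z$ agree with $M-t_*\mathbf 1\mathbf 1^\top$ on $\Omega$ and vanish elsewhere. The matrix $t_*\mathbf 1\mathbf 1^\top+Z$ is feasible, and its nuclear norm is at most $R_0n+\sqrt n\,\|Z\|_{\rm F}$.

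Since $r\le n/4$, the smallest singular values of $G_1$ and $G_2$ are at least $\sqrt n/4$, except with probability $2e^{-n/32}$. In that case $\|M\|_*\ge n\sqrt r/16$. As $R_0\le\sqrt r/32$, optimality of $M$ forces $\|Z\|_{\rm F}^2\ge nr/1024$.

On the other hand, (10) gives
$$\mathbb E\big[\|Z\|_{\rm F}^2\,\mathbf 1\{\max_{i,j}|M_{ij}|\le R_0\}\big]\le Cn^2q'\le Cn^2q(\pi).$$
Markov's inequality finishes the proof. ∎

### 5.4 Proof of Theorem 4.2 and Corollary 4.3

Condition on the radii as above. For ReLU sampling, $\pi_{ij}(g)=\mathbf 1\{g\ge0\}$ whatever the radii are. The minimum in Theorem 5.1 equals $\frac12\operatorname{Var}|g_{ij}|$, which tends to $\frac12\operatorname{Var}|G|>0.18$ as $r\to\infty$. We may thus take $q=0.1$ for $r\ge C$.

If $r$ satisfies the first inequality in (A), then (A) applies with $N=n/2$. Otherwise $r=O(\log^8n)$. With probability at least $1-n^{-20}$, all squared radii are $O(\log n)$ and $\|\lambda\|^2,\|\mu\|^2\ge n/2$. We may then take $N=cn/\log n$, and (B) applies because $n$ is large. This proves Theorem 4.2.

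For the first part of the corollary, choose $t\ge0$ with $\mathbb P(G\ge t)=p:=ck/n$, and let $\pi(z)=\mathbf 1\{z\ge t\}$. The normal density is at least $c(1+t)p$ on $[t,t+1/(1+t)]$. Hence
$$q(\pi)\ge\frac{cp}{(1+t)^2}\ge\frac{cp}{\log n},$$
and Theorem 4.1 applies.

Given the radii and $x_i$, the entries of row $i$ are independent. By (10) and Chernoff's inequality, every row has at most $k$ entries that are at least $t$, except with probability $n^{-10}$. These entries are then among the $k$ largest of their row. Revealing additional entries preserves unique optimality, which proves the claim.

For the second part, split $F$ into three blocks of $n$ rows. Theorem 4.2 recovers $S_{12}$, $S_{13}$ and $S_{23}$. Each block of $F$ has full column rank almost surely, so $S_{11}=S_{12}S_{32}^{\dagger}S_{31}$. The other diagonal blocks follow in the same way. ∎

## 6 Discussions

For Gaussian factors, a value-dependent rule affects nuclear norm minimization through the single number $q(\pi)$, up to logarithmic factors. Neither positivity nor smoothness of the rule is needed.

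The results have several limits. The observations are noiseless, and the proof uses rotation invariance of the factors. We have not optimized the powers of $\log n$ or the smallest rank in Theorem 4.2. Finally, the lower bound concerns the program (2). An estimator that knows the rank or the rule may need fewer entries.

## Appendix A. Proof of Lemma 5.2

For a fixed unit vector $e$, we have $\mathbb P(|\langle e,y\rangle|>u)\le2e^{-u^2/2}$. For large $C_0$, it follows that $4\mathbb E[g^2\mathbf 1\{|g|>R\}]\le q/2$. We may also assume that $R^2\ge16$ and $1/q\le e^{R^2}$. By (5), $r\ge CR^4$.

Since $\mathbb E[\pi(g)g^2]\ge q$, the measure $\nu$ is nonzero. As $|t|\le R$,
$$q\le\mathbb E[\pi(g)(g-t)^2]\le v+q/2.$$
Thus $q/2\le v\le pR^2$. On $[-R,R]$ we obtain
$$|h_0|\le\frac{3R^2}v,\qquad |h_1|\le\frac{2R}v,\qquad \int h_0^2\,d\nu\le\frac{2R^2}v,\qquad \int h_1^2\,d\nu=\frac1v.$$

Let $\phi$ satisfy $|\phi''|\le B$ on $[-R,R]$, and expand it to first order at $t$. The remainder is at most $B(z-t)^2/2$, so its integral against $|h_k|\,d\nu$ is at most $Bv\sup|h_k|/2$. Together with (6), this gives
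$$|\mathbb E[w_0\phi(g)]-\phi(0)|\le2R^2B,\qquad |\mathbb E[w_1\phi(g)]-\phi'(0)|\le2RB.\tag{11}$$

**Parts (a) and (b).** The pair $(g,\xi)$ is independent of $x$. Given $(x,g,\xi)$, the vector $y^\perp$ is centered with covariance $\frac{r-g^2}{r-1}(\mathrm{Id}-\hat x\hat x^\top)$. The same facts hold with $x$ and $y$ exchanged. Part (a) follows from the bounds on $h_k$, since $w=1$ when $|g|>R$.

By (6),
$$\mathbb E[yd^\top\mid x]=\frac{1-\mathbb E[w_0g^2]}{r-1}(\mathrm{Id}-\hat x\hat x^\top).$$
Part (b) follows because $|\mathbb E[w_0g^2]|\le4R^2$ by (11).

**Part (c).** We use standard facts about spherical harmonics [2, Chapters 2 and 3]. Regard all functions as functions on the unit sphere, and put $s=g/\sqrt r$. Let $P_\ell=P_{\ell,r}$ be the Gegenbauer polynomial for dimension $r$, normalized by $P_\ell(1)=1$, and let $\Lambda_\ell=\ell(\ell+r-2)$.

For a spherical harmonic $f$ of degree $\ell$, the Funk–Hecke formula states that
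$$\mathbb E[\kappa(s)f(y)\mid x]=\mathbb E[\kappa(s)P_\ell(s)]\,f(x).$$
Green's identity gives $\Lambda_\ell\mathbb E[\kappa P_\ell]=\mathbb E[\kappa'(s)(1-s^2)P_\ell'(s)]$. Taking the spherical gradient of the Funk–Hecke formula therefore yields, for $\ell\ge1$,
$$\mathbb E[k(s)f(y)y^\perp\mid x]=\frac{\sqrt r}{\Lambda_\ell}\,\mathbb E\big[k(s)(1-s^2)P_\ell'(s)\big]\,\nabla f(x).$$
This holds for smooth $k=\kappa'$, and extends to square-integrable $k$ by density. Consequently,
$$\mathbb E[f(y)d\mid x]=\sigma_\ell f(x)\hat x+\sigma'_\ell\frac{\nabla f(x)}{\sqrt{\Lambda_\ell}},$$
where
$$\sigma_\ell=\mathbb E[(w_1-g)P_\ell(s)],\qquad \sigma'_\ell=\sqrt{r/\Lambda_\ell}\ \mathbb E\big[(w_0-1)(1-s^2)P'_\ell(s)\big].$$
Constants are mapped to zero. An orthonormal basis of harmonics is mapped to an orthogonal family. It thus suffices to bound $\gamma_\ell=(\sigma_\ell^2+\sigma_\ell'^2)^{1/2}$ by $CR^2/r$ for all $\ell\ge1$.

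*Degree one.* By (6), $\sigma_1=0$, and $|\sigma'_1|\le2|1-\mathbb E[w_0g^2]|/r\le CR^2/r$.

*Degrees $2\le\ell\le\ell_0:=\lceil R^2\rceil$.* The terms $-g$ and $-1$ in $\sigma_\ell$ and $\sigma'_\ell$ contribute zero, by orthogonality and Green's identity. We use the formulas
$$P_{\ell,r}(s)=\mathbb E\big(s+\mathrm i\sqrt{1-s^2}\,\zeta\big)^\ell,\qquad P'_{\ell,r}=\frac{\Lambda_\ell}{r-1}P_{\ell-1,r+2}.$$
Here $\zeta$ is a coordinate of a uniform unit vector in $\mathbb R^{r-1}$, so $\|\zeta\|_{L^\ell}\le\sqrt{\ell/(r-1)}$. With $\omega=3R/\sqrt r\le1/2$, they give
$$|P_\ell^{(m)}(s)|\le(2\ell)^m\omega^{\ell-m}\qquad\text{for }0\le m\le\ell,\ |s|\le R/\sqrt r.$$

Applying (11) to $\phi(g)=P_\ell(s)$ gives $|\sigma_\ell|\le C\ell^2\omega^\ell$. Applying it to $\phi(g)=(1-s^2)P'_\ell(s)$ gives $|\sigma'_\ell|\le C\ell^3\omega^{\ell-1}$ for $\ell\ge3$. For $\ell=2$ the latter function vanishes at zero, and we get $|\sigma'_2|\le C\omega^3$. Hence $\gamma_\ell\le C\omega^2$ throughout this range.

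*Degrees $\ell>\ell_0$.* The squared Hilbert–Schmidt norm of the operator is at most $\mathbb E\|d\|^2\le r^2e^{R^2}$. The dimension of the space of harmonics is nondecreasing in the degree, and multilinear monomials are harmonic. So $\gamma_\ell$ has multiplicity at least
$$\binom r{\ell_0}\ge(r/\ell_0)^{\ell_0}\ge r^{R^2/2}.$$
It follows that $\gamma_\ell^2\le r^{2}e^{R^2}r^{-R^2/2}\le r^{-2}$. ∎

## Appendix B. Tail bounds for random matrices

We use the matrix Bernstein inequality [18] in the following form. Let $X_k$ be independent $r\times r$ matrices with $\|X_k\|\le B$, and suppose that $\|\sum\mathbb EX_kX_k^\top\|$ and $\|\sum\mathbb EX_k^\top X_k\|$ are at most $\sigma^2$. Then, with probability at least $1-2re^{-\tau}$,
$$\Big\|\sum(X_k-\mathbb EX_k)\Big\|\le C(\sigma\sqrt\tau+B\tau).$$

We also need a version of Rudelson's inequality [15] that does not involve the dimension of the domain.

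**Lemma B.1.** *Let $Z_1,\dots,Z_m$ be independent random operators from a separable Hilbert space to $\mathbb R^k$, and let $\tau\ge2\vee\log(mk)$. For every $D>0$, with probability at least $1-e^{-\tau}-\mathbb P(\max_l\|Z_l\|>D)$,*
$$\Big\|\sum Z_l^*Z_l\Big\|\le C\Big(\Big\|\sum\mathbb EZ_l^*Z_l\Big\|+\tau D^2\Big).$$

*Proof.* Replacing $Z_l$ by $Z_l\mathbf 1\{\|Z_l\|\le D\}$ decreases $\mathbb EZ_l^*Z_l$, so we may assume $\|Z_l\|\le D$. Let $W$ denote the left side. For fixed $Z_l$, the summands act on a space of dimension at most $mk$. On that space, the noncommutative Khintchine inequality gives, for independent signs $\epsilon_l$,
$$\Big(\mathbb E_\epsilon\Big\|\sum\epsilon_lZ_l^*Z_l\Big\|^\tau\Big)^{1/\tau}\le C\sqrt\tau\,\Big\|\sum(Z_l^*Z_l)^2\Big\|^{1/2}\le C\sqrt\tau\,D\,W^{1/2}.$$
By symmetrization,
$$\|W\|_{L^\tau}\le\Big\|\sum\mathbb EZ_l^*Z_l\Big\|+C\sqrt\tau D\,\|W\|_{L^\tau}^{1/2}.$$
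Solve this inequality and apply Markov's inequality. ∎

## Appendix C. Proof of Lemma 5.3

**Part (a).** The first bound is Bernstein's inequality with $B=r/N$ and $\sigma^2=\alpha(I)r/N$.

For the second, consider the convex function
$$\Phi(z)=\sum_i\big(|\langle x_i,z\rangle|-\sqrt\tau\big)_+^2.$$
If $\|z\|=2$, each summand exceeds $u$ with probability at most $2e^{-\tau/8}e^{-u/8}$. Hence $\mathbb Ee^{\Phi(z)/16}\le(1+2e^{-\tau/8})^n\le e$.

The unit ball lies in the convex hull of at most $5^r$ vectors of norm two. By Markov's inequality and a union bound, it is likely that $\Phi\le16(2r+\tau)$ on the unit ball. For every $D$ and every unit $z$, we then have
$$\|U_Dz\|\le\sqrt{\tau\alpha(D)}+\sqrt{\Phi(z)/N}\le\sqrt{\tau\alpha(D)}+C\eta_0.$$

**Single rows and columns.** It is likely that, for all $i$ and $j$,
$$\Big\|\sum_jb_j^2d_{ij}d_{ij}^\top\Big\|\le\frac{C\tau}q,\qquad \sum_ia_i^2w_{ij}^2\le\frac{C\tau}q,\qquad \Big\|\sum_ia_i^2w_{ij}^2x_ix_i^\top\Big\|\le\frac{C\tau^2}q.\tag{12}$$
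To see this, condition on $x_i$ in the first sum and on $y_j$ in the other two, and apply Lemma B.1. Lemma 5.2(a) bounds the means. In each case we may take $\tau D^2\le C\tau rR^4/(Nq^2)\le C\eta_0^2/q$.

**A conditional covariance bound.** Let $\mathbb E'$ denote expectation given $x_1,\dots,x_n$. It is likely that
$$\sum_jb_j^2\,\mathbb E'\Big(\sum_ia_i\langle e_i,d_{ij}\rangle\Big)^2\le\frac{C\eta^2}r\sum_i\|e_i\|^2\qquad\text{for all }e_1,\dots,e_n\in\mathbb R^r.\tag{13}$$

Let $\bar d_{ij}(x_i,y_j)$ be the average of $d_{ij}$ over $\xi_{ij}$. Given all $x_i$ and $y_j$, the differences $d_{ij}-\bar d_{ij}$ are independent and centered. Their contribution to (13) is therefore at most $CR^2(Nq)^{-1}\sum_i\|e_i\|^2$.

For the remaining part, let $\mathcal H$ be the direct sum of $n$ copies of $L^2$ of the sphere. Define $Z_i:\mathcal H\to\mathbb R^r$ by
$$Z_if=a_i\sum_jb_j\,\mathbb E_y\big[f_j(y)\bar d_{ij}(x_i,y)\big].$$
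The part to be bounded is $\|\sum_iZ_i^*e_i\|^2$, which is at most $\|\sum_iZ_i^*Z_i\|\sum_i\|e_i\|^2$.

The operators $Z_i$ are independent, and $\|Z_i\|^2\le CR^2/(Nq)$ by Lemma 5.2(a). Lemma 5.2(c) gives
$$\sum_i\mathbb E\|Z_if\|^2\le\sum_ia_i^2\Big(\frac{CR^2}r\sum_jb_j\|f_j\|_{L^2}\Big)^2\le\frac{CR^4}{r^2}\|f\|^2.$$
Lemma B.1 now proves (13), since $R^4/r^2+\tau R^2/(Nq)\le\eta^2/r$.

**Parts (b) and (d).** The bound on $\|\mathcal D_J(A)\|_{\rm F}$ follows from the first inequality in (12).

Row $i$ of $\mathcal D_J(A)V$ is $F_iA_i$, where $F_i=\sum_{j\in J}b_j^2y_jd_{ij}^\top$. Given $x_i$, apply Bernstein's inequality. Lemma 5.2(a) allows $B=CrR^2/(Nq)$ and $\sigma^2=CrR^4/(Nq)$, so it is likely that
$$\|F_i-\mathbb E[F_i\mid x_i]\|\le C\eta_0.$$
Lemma 5.2(b) then gives $\|F_i\|\le C\eta$ and $\|F_ix_i\|\le C\eta_0\sqrt r$. These are the row parts of (b) and (d). The column part of (d) follows by symmetry, because $\langle x_i,d_{ij}\rangle=\sqrt r\,(w_1-g)$ depends only on $g_{ij}$ and $\xi_{ij}$.

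For the column part of (b), row $j\in J$ of $\mathcal D_J(A)^\top U$ is
$$Z_jA=b_j\sum_ia_i\langle A_i,d_{ij}\rangle x_i.$$
These operators $Z_j$ are independent given $x_1,\dots,x_n$. Apply (13) with $e_i=(x_i)_kA_i$ and sum over $k\le r$. This gives
$$\sum_j\mathbb E'\|Z_jA\|^2\le C\eta^2\|A\|_{\rm F}^2\qquad\text{for all }A.$$
By (12), it is likely that
$$\|Z_j\|^2=b_j^2\Big\|\sum_ia_i^2\|d_{ij}\|^2x_ix_i^\top\Big\|\le\frac{Cr\tau^2}{Nq}=\frac{C\eta_0^2}\tau.$$
A conditional application of Lemma B.1 gives $\|\sum_jZ_j^*Z_j\|\le C\eta^2$, which completes (b).

**Part (c).** Condition on all variables other than those of the columns in $J$. Then $A$ is fixed, and we may assume $\|A_i\|\le a_i$. The columns of $\mathcal D_J(A)$ are independent. For a unit vector $z$, inequality (13) with $e_i=z_iA_i/a_i$ shows that the sum of their second moment matrices has norm at most $C\eta^2/r$.

It is likely that $|g_{ij}|\le\sqrt\tau$ and $|\langle A_i,y_j-g_{ij}\hat x_i\rangle|\le\sqrt\tau a_i$ for all $i$ and all $j\in J$. In that case $|\langle A_i,d_{ij}\rangle|\le2\sqrt\tau a_iw_{ij}$. By (12), every column has squared norm at most $C\tau^2/(Nq)$. Lemma B.1 gives
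$$\|\mathcal D_J(A)\|^2\le C\Big(\frac{\eta^2}r+\frac{\tau^3}{Nq}\Big)\le\frac{C\eta^2}r.\qquad∎$$

## Appendix D. Proof of Lemma 5.4

Lemma 5.3(b) provides contraction in $|\cdot|_{\rm F}$, but Lemma 5.3(c) requires control of every row. The following deterministic lemma maintains that control at the cost of a factor two.

**Lemma D.1.** *Let $m>0$, $|\Delta|_\infty\le m$ and $\sqrt r\,\|Y\|\le m/2$. There are diagonal matrices $\rho,\chi$ with entries in $[0,1]$ such that*
$$|\Delta-\rho Y\chi|_\infty\le m,\qquad |\Delta-\rho Y\chi|_{\rm F}\le2|\Delta-Y|_{\rm F}.$$
*Moreover, the sets $D=\{i:\rho_i<1\}$ and $D'=\{j:\chi_j<1\}$ have masses at most $(2|\Delta-Y|_{\rm F}/m)^2$.*

*Proof.* Given $(\rho,\chi)$, put $P=(\Delta-Y\chi)V$ and $Q=(\Delta-\rho Y)^\top U$. We require that
$$\rho_i=1\ \text{ if }\|P_i\|<ma_i,\qquad \rho_i=0\ \text{ if }\|P_i\|>ma_i,$$
with any value in $[0,1]$ allowed at equality. We impose the same requirement on $\chi_j$, using $Q_j$ and $b_j$. These requirements define a correspondence on $[0,1]^{2n}$ with closed graph and nonempty convex values. Kakutani's theorem supplies a fixed point.

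Row $i$ of $(\Delta-\rho Y\chi)V$ equals $(1-\rho_i)(\Delta V)_i+\rho_iP_i$. At a fixed point, its norm is at most $\min(ma_i,\|P_i\|)$. The same holds for the columns. We also have
$$m\sqrt{\alpha(D)}\le\|P\|_{\rm F},\qquad m\sqrt{\beta(D')}\le\|Q\|_{\rm F}.$$
Consequently,
$$\|P\|_{\rm F}\le|\Delta-Y|_{\rm F}+\|Y\|\sqrt{r\beta(D')}\le|\Delta-Y|_{\rm F}+\tfrac12\|Q\|_{\rm F},$$
and likewise with $P$ and $Q$ exchanged. Both norms are therefore at most $2|\Delta-Y|_{\rm F}$, and all the claims follow. ∎

We now prove Lemma 5.4. If $\theta=0$, take $Y=0$. Otherwise let $m=C_2L\theta\sqrt r$, with $C_2\ge1$ chosen below. Starting from $\Delta_0=\Delta$, we construct $\Delta_1,\dots,\Delta_K$ such that
$$|\Delta_k|_\infty\le m,\qquad |\Delta_k|_{\rm op}\le(1+k/K)\theta,\qquad |\Delta_k|_{\rm F}\le2^{-k}\theta\sqrt r.\tag{14}$$

**The construction.** Let $I$ and $J$ be the next unused blocks among those fixed in the lemma, with masses $\alpha$ and $\beta$. Define
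$$\Pi=\mathrm{Id}-U_IU^\top/\alpha,\qquad \Pi'=\mathrm{Id}-V_JV^\top/\beta,$$
$$A=\Pi\Delta_kV/\beta,\qquad B=\Delta_k^\top U/\alpha,$$
$$W=AV_J^\top+U_IB^\top,\qquad Y_k=W+\mathcal D_J(A)+\mathcal D'_I(B).$$
The matrix $Y_k$ is supported on $\Omega$. Take the lexicographically smallest fixed point $(\rho,\chi)$ in the proof of Lemma D.1 for the pair $(\Delta_k,Y_k)$, and set
$$\Delta_{k+1}=\Delta_k-\rho Y_k\chi.$$

The fixed point exists whether or not the norm hypotheses of Lemma D.1 hold, so the construction involves no conditioning on likely events. By induction, $\Delta_k$ vanishes on the unused blocks and does not depend on their variables. Hence $A$ does not depend on the variables of the columns in $J$, and $B$ does not depend on those of the rows in $I$. Lemma 5.3(c) thus applies at every step. We work on the intersection of these events with those of Lemma 5.3(a,b).

**Bounds before trimming.** Assume (14) for some $k<K$. By (9), we have $\|U_I\|,\|V_J\|\le C/\sqrt L$ and $\|\Pi\|,\|\Pi'\|\le C\sqrt L$. It follows that
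$$\|W\|\le C_3L\theta,\qquad \|A\|_{\rm F},\|B\|_{\rm F}\le CL^{3/2}|\Delta_k|_{\rm F},\qquad \frac{\|A_i\|}{a_i},\frac{\|B_j\|}{b_j}\le CLm,$$
where $C_3$ does not depend on $C_2$. For $i\in I$, the last bound uses
$$\|A_i\|\le\frac{a_i\sqrt r\,\|U^\top\Delta_kV\|}{\alpha\beta}\le CL^2\theta\sqrt r\,a_i.$$

Set $C_2=2(C_3+1)$. Lemma 5.3(b,c) gives
$$\|Y_k-W\|\le C\eta L^2\theta,\qquad |Y_k-W|_{\rm F}\le C\eta L^{3/2}|\Delta_k|_{\rm F}.$$
By (5), $\eta L^3$ is as small as we need. Therefore $\|Y_k\|\le(C_3+1)L\theta=m/(2\sqrt r)$, and Lemma D.1 applies.

Direct multiplication shows that $\Delta_k-W=\Pi\Delta_k\Pi'^\top$. Hence
$$(\Delta_k-W)V=\Pi\Delta_kV\Big(\mathrm{Id}-\frac{V_J^\top V_J}\beta\Big),\qquad (\Delta_k-W)^\top U=\Pi'\Delta_k^\top U\Big(\mathrm{Id}-\frac{U_I^\top U_I}\alpha\Big).$$
The last factors have norm at most $C\eta_0$, by (9). Combining these bounds,
$$|\Delta_k-Y_k|_{\rm F}\le C\eta L^{3/2}|\Delta_k|_{\rm F}\le\tfrac14|\Delta_k|_{\rm F},\qquad |\Delta_k-Y_k|_{\rm op}\le C\eta L^2\theta.\tag{15}$$

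**Bounds after trimming.** Lemma D.1 and (15) give the first and third inequalities of (14) for $k+1$. They also show that $D$ and $D'$ have masses at most $C\eta^2L$. Since $\tau\le CL$, Lemma 5.3(a) gives $\|U_D\|,\|V_{D'}\|\le C\eta L$.

For the second inequality, write
$$\Delta_{k+1}V=(\mathrm{Id}-\rho)\Delta_kV+\rho(\Delta_k-Y_k)V+\rho Y_k(\mathrm{Id}-\chi)V.$$
This identity and its column counterpart yield
$$|\Delta_{k+1}|_{\rm op}\le|\Delta_k|_{\rm op}+C\eta L^2\theta\le|\Delta_k|_{\rm op}+\theta/K.$$
The induction is complete.

Finally, $Y=\Delta-\Delta_K$ is a sum of $K$ matrices supported on $\Omega$, each of norm at most $CL\theta$. Together with (14), this proves the lemma. ∎
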